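\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}

\title[Ueno's theorem for Abelian quotients]{Ueno's theorem for Abelian quotients, and cyclic points on subvarieties of Abelian varieties}
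\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kodaira dimension, Kummer variety, algebraic points}
\subjclass[2020]{14K12, 14G05, 14E20}

\begin{document}

\begin{abstract}
Let $W$ be a subvariety of general type in an Abelian variety, stable under a finite Abelian group $G$. Under a Hodge-theoretic condition on the action, we prove that $W/G$ is of general type unless an isotypic projection maps $W$ onto a curve whose quotient is rational or elliptic. In particular, on the Kummer variety of a simple Abelian variety, every proper subvariety of dimension at least two is of general type. Combined with the Bombieri--Lang conjecture, whose proof was recently announced, this extends the Harris--Silverman theorem to higher dimension: on a proper subvariety of an Abelian variety of dimension at least three without extra endomorphisms, the cyclic points of any given prime degree lie on finitely many curves.
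\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to locate the quadratic, cyclic and Abelian points on subvarieties of Abelian varieties, and to prove the geometric theorem that governs them. Two well-known results show what kind of answer to expect.

\begin{thm}[Faltings' theorem on rational points, \cite{Fal91}]\label{thm:faltings}
Let $X$ be a closed subvariety of an Abelian variety over a number field $K$. If $X_{\overline K}$ contains no translate of a non-zero Abelian subvariety, then $X(K)$ is finite. \qed
\end{thm}

\begin{thm}[Harris--Silverman's theorem on quadratic points, \cite{HS91}]\label{thm:hs}
If a curve of genus at least two over a number field has infinitely many quadratic points, then it is hyperelliptic or bielliptic. \qed
\end{thm}

We consider the problem of extending Theorem~\ref{thm:hs} to the subvarieties $X \subset A$ of Theorem~\ref{thm:faltings}, in any dimension. For a curve, the fibres of the sum map from the symmetric square to the Jacobian are projective spaces, and Faltings' work does the rest. In higher dimension this argument breaks down. The fibre over $a \in A$ is the quotient of $X \cap (a-X)$ by an involution. It is a subvariety of a Kummer variety, and typically has no one-forms at all. For such varieties, one appeals to the following.

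\begin{conj}[Bombieri--Lang]\label{conj:bl}
If $V$ is a positive-dimensional variety of general type over a number field $K$, then $V(K)$ is not Zariski dense.
\end{conj}

A proof of Conjecture~\ref{conj:bl}, and of the stronger conjecture of Vojta, was announced in December 2026, \cite{OAI26}. This does not by itself solve the problem. The conjecture confines rational points to an unspecified subset, and one needs to know which \emph{subvarieties} of the quotient fail to be of general type. These may be arbitrarily singular along the fixed locus, so that the Reid--Tai criterion does not apply.

\subsection{Main results}

Our geometric results are unconditional. We have not checked \cite{OAI26}, and keep the conjectures as explicit hypotheses in all arithmetic statements. The following condition appears throughout.

\begin{defn}[Condition $(T_d)$]\label{def:Td}
An Abelian variety $A$ over a subfield of $\bC$ satisfies Condition $(T_d)$ if every simple factor $A'$ of $A_\bC$ has dimension at least three and $\End(A') \otimes_\bZ \bQ(\zeta_d)$ is a division algebra.
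\end{defn}

Condition $(T_2)$ only asks that there be no factors of dimension one or two. If $\dim A \geq 3$ and $\End(A_\bC) = \bZ$, then $(T_d)$ holds for every $d$.

\subsubsection{Quotients of general type}

By a theorem of Ueno, a subvariety of an Abelian variety is of general type if its stabiliser is finite. Our main theorem says when this survives a quotient.

\begin{thm}[Precise statement in Theorem~\ref{thm:main} and Lemma~\ref{lem:thick}]\label{thm:intro-main}
Let $G$ be an Abelian group of order $d$, and let $A$ be a complex Abelian variety that satisfies $(T_d)$. Let $G$ act on $A^G$ by permuting the factors, and let $W \subset A^G$ be a positive-dimensional, $G$-stable subvariety of general type. Then, one of the following holds.
\begin{enumerate}
\item The quotient $W/G$ is of general type.
\item An equivariant endomorphism of $A^G$ maps $W$ onto a curve $\Gamma$, where $\Gamma/G$ has geometric genus at most one.
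\end{enumerate}
\end{thm}

Nothing is assumed about the singularities of $W$, and the order of $G$ need not be small compared to $\dim A$. The simplest group already gives a concrete statement.

\begin{thm}[Precise statement in Corollary~\ref{cor:kummer}]
If $A$ is a simple complex Abelian variety, then every proper subvariety of $A/{\pm 1}$ of dimension at least two is of general type.
\end{thm}

\subsubsection{Cyclic and Abelian points}

An algebraic point $P$ of a variety over $K$ is \emph{Abelian of degree $d$} if $K(P)/K$ is an Abelian Galois extension of degree $d$. \emph{Cyclic points} are defined likewise.

\begin{thm}[Precise statement in Theorem~\ref{thm:cyclic}]\label{thm:intro-cyclic}
Assume Conjecture~\ref{conj:bl}. Let $\ell$ be a prime, let $A$ be a geometrically simple Abelian variety over a number field that satisfies $(T_\ell)$, and let $X \subsetneq A$ be closed. Then, all but finitely many cyclic points of degree $\ell$ on $X$ come from finitely many cyclic covers of $\bP^1$ or of elliptic curves.
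\end{thm}

For $\ell = 2$, this describes the quadratic points on every proper subvariety of every geometrically simple Abelian variety of dimension at least three. The statement is false for Abelian surfaces, and for Abelian points of degree four; see Section~\ref{sec:examples}. For Abelian points of any degree, we show that finiteness is still decided by curves.

\begin{thm}[Precise statement in Theorem~\ref{thm:abelian}]
Assume Conjecture~\ref{conj:bl}. Let $X \subset A$ be as in Theorem~\ref{thm:faltings}, where $A$ satisfies $(T_d)$. If $X$ has infinitely many Abelian points of degree $d$, then $A_{\overline K}$ receives a non-constant morphism from a cyclic cover of a rational or elliptic curve, of degree dividing $d$.
\end{thm}

\subsection{Earlier work and method of proof}

For curves, Theorem~\ref{thm:hs} was extended to other low degrees by Abramovich and Harris, \cite{AH91}. Rawson showed that $C^G/G$ is of general type if $C$ has genus at least two and $G$ is cyclic of order at least three, \cite[Thm.~1]{Raw}. Recent work on cyclic and solvable points of curves includes \cite{VV26, Dol26}. We know of no comparable description for subvarieties of higher dimension.

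Wedging eigenforms of opposite characters goes back to de~Franchis' work on double planes. Catanese and Ciliberto \cite{CC93} treat cyclic covers of surfaces. Pirola \cite{Pir89} proved rigidity for curves of small genus on Kummer varieties, and Section~\ref{sec:rigid} is a version of his result for arbitrary characters. Lemma~\ref{lem:cdf} is a form of the generalised Castelnuovo--de~Franchis theorem of Ran and Catanese, \cite{Ran81, Cat91}.

Our Proposition~\ref{prop:key} is closest to the irregularity bounds of Kebekus--Rousseau \cite[Thm.~8.1]{KR24} and Kebekus--Rousseau--Touzet \cite{KRT26}. These authors use the same technique of turning one-forms on a Galois cover into tensors on the base, but require the forms to be \emph{adapted}, that is, without poles when seen from the base. Our forms do have such poles. To deal with them, we observe that if $\alpha$ is an eigenform and $\beta_1$, $\beta_2$ have the opposite character, then
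\[
  \alpha \otimes (\alpha \wedge \beta_1 \wedge \beta_2)
\]
can be expressed in terms of the invariant two-forms $\alpha \wedge \beta_i$. It is therefore holomorphic on any resolution of the quotient. If the quotient has few tensors, pointwise relations between eigenforms then hold globally, and Castelnuovo--de~Franchis applies. A theorem of Campana--P\u{a}un reduces the general case to this one.

\part*{Preparation}

\section{Notation and standard facts}

\subsection{Global conventions}

Outside of Section~\ref{sec:points}, varieties are irreducible, projective and defined over $\bC$. Subvarieties are closed. Birational notions, such as ``general type'' and ``genus'', refer to a resolution of singularities. Group actions need not be faithful. A subset of a variety is \emph{meagre} if it is a countable union of proper closed subsets.

If $U$ is a space of rational one-forms on a variety $W$, then $\rank U$ is the dimension of its span over the function field $\bC(W)$. For a morphism $f : W \to B$ to an Abelian variety, $f^* H^0(B, \Omega^1_B)$ has rank $\dim f(W)$.

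\subsection{Differentials and Kodaira dimension}

We use three known results.

\begin{fact}[Ueno's theorem, {\cite[\S 10]{Uen75}}]\label{fact:ueno}
A subvariety $W$ of an Abelian variety $B$ is of general type if and only if its stabiliser $\{b \in B : b + W = W\}$ is finite. \qed
\end{fact}

\begin{fact}[Positivity of cotangent bundles, \cite{BDPP13} and {\cite[Thm.~1.2]{CP19}}]\label{fact:cp}
If a smooth variety $V$ is not uniruled, then every torsion free quotient of $(\Omega^1_V)^{\otimes m}$ has pseudo-effective determinant, for every $m \geq 1$. \qed
\end{fact}

The third is a standard consequence of the existence of trace maps for holomorphic forms. It concerns alternating forms only, and fails for general tensors.

\begin{fact}[Descent of invariant forms]\label{fact:descent}
Let a finite group $H$ act on a smooth variety $W$, and let $V$ be a resolution of $W/H$. Then, every $H$-invariant holomorphic $p$-form on $W$ is the pull-back of a holomorphic $p$-form on $V$. \qed
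\end{fact}

\subsection{One-forms and subfields}

We include proofs of two classical statements, in the form needed below.

\begin{lem}[Forms that come from a subfield]\label{lem:subfield}
Let $W$ be a smooth variety and let $\bC \subseteq E \subseteq \bC(W)$ be a field that is algebraically closed in $\bC(W)$. Then, there is a unique Hodge substructure $N(E) \subseteq H^1(W,\bQ)$ with
\[
  N(E)^{1,0} = H^0(W, \Omega^1_W) \cap \bC(W) \cdot dE = H^0(W, \Omega^1_W) \cap E \cdot dE.
\]
Let $\varphi : W' \to Y$ be a morphism of smooth varieties that induces $E \subseteq \bC(W)$. If $\varphi$ is smooth over a dense open set $Y^\circ$, and if a holomorphic one-form restricts to zero on one fibre over $Y^\circ$, then this form lies in $N(E)^{1,0}$.
\end{lem}
\begin{proof}
By birational invariance of $H^1$, assume that $W' = W$. The fibres of $\varphi$ are connected. For $y \in Y^\circ$, let $N(E)$ be the kernel of $H^1(W,\bQ) \to H^1(W_y,\bQ)$. This Hodge substructure is independent of $y$, because $\varphi$ is a topological fibre bundle over $Y^\circ$. A holomorphic form lies in $N(E)^{1,0}$ if and only if it restricts to zero on one such fibre, and then it does so on all of them. In this case, it is a section of $\varphi^* \Omega^1_Y$ over $Y^\circ$. Since the fibres are compact and connected, it is a pull-back from $Y^\circ$, and lies in $E \cdot dE$. Conversely, a form in $\bC(W) \cdot dE$ restricts to zero on the general fibre. Uniqueness holds because $N(E)$ is determined by its $(1,0)$-part.
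\end{proof}

By uniqueness, automorphisms of $W$ that preserve $E$ also preserve $N(E)$.

\begin{lem}[Generalised Castelnuovo--de~Franchis]\label{lem:cdf}
Let $\alpha_0, \dots, \alpha_s$ be holomorphic one-forms on a smooth variety $W$, where $\alpha_1, \dots, \alpha_s$ are linearly independent over $\bC(W)$. Assume that
\[
  \alpha_0 = u_1 \alpha_1 + \dots + u_s \alpha_s,
\]
where $1, u_1, \dots, u_s \in \bC(W)$ are linearly independent over $\bC$. Let $E$ be the algebraic closure of $\bC(u_1, \dots, u_s)$ in $\bC(W)$. Then, $\trdeg_\bC E \leq s$ and all $\alpha_i$ lie in $N(E)^{1,0}$.
\end{lem}
\begin{proof}
Holomorphic forms are closed, so $\sum du_i \wedge \alpha_i = 0$. Wedging with all but one of $\alpha_1, \dots, \alpha_s$ gives $du_i \wedge \alpha_1 \wedge \dots \wedge \alpha_s = 0$. The $du_i$ thus span a space of rank at most $s$, and $\trdeg_\bC E \leq s$.

Choose $\varphi : W' \to Y$ as in Lemma~\ref{lem:subfield}. For general $y \in Y$, the holomorphic form $\alpha_0 - \sum u_i(y) \alpha_i$ restricts to zero on the fibre over $y$, and so lies in $N(E)^{1,0}$. The coefficient vectors $(1, -u_1(y), \dots, -u_s(y))$ span $\bC^{s+1}$.
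\end{proof}

\section{Varieties with few tensors}

The following birational notion is a variant of the condition $\kappa^+ \leq 0$ from \cite{Cam95}.

\begin{defn}[Few tensors]
A smooth variety $V$ has \emph{few tensors} if, for every $m \geq 1$, any two elements of $H^0\bigl(V, (\Omega^1_V)^{\otimes m}\bigr)$ that are linearly dependent over $\bC(V)$ are linearly dependent over $\bC$.
\end{defn}

\begin{rem}[Curves]\label{rem:curves}
Rational curves have few tensors. A variety with few tensors cannot dominate a curve of genus two or more, as one sees by pulling back two one-forms.
\end{rem}

\begin{lem}[Evaluation at a very general point]\label{lem:eval}
Let $V$ be a smooth variety with few tensors. Then, outside of a meagre subset of $V$, no non-zero section of any $(\Omega^1_V)^{\otimes m}$ has a zero.
\end{lem}
\begin{proof}
Fix $m$ and choose a maximal family $t_1, \dots, t_r$ of global sections that are linearly independent over $\bC(V)$. Write any other section as $t = \sum u_i t_i$. Replacing $t_i$ by $t$ multiplies the non-zero section $t_1 \wedge \dots \wedge t_r$ of
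\[
  \textstyle\bigwedge^r \bigl((\Omega^1_V)^{\otimes m}\bigr) \subseteq (\Omega^1_V)^{\otimes mr}
\]
by $u_i$. The functions $u_i$ are therefore constant, and the $t_i$ form a basis of the space of sections. Remove the zeros of $t_1 \wedge \dots \wedge t_r$, for each $m$.
\end{proof}

\begin{prop}[Existence of subvarieties with few tensors]\label{prop:cover}
Let $V$ be a positive-dimensional variety that is not of general type, and let $\Sigma \subset V$ be meagre. Then, there exists a positive-dimensional subvariety $F \subseteq V$ that has few tensors and is not contained in $\Sigma$.
\end{prop}
\begin{proof}
We use induction on $\dim V$. Enlarging $\Sigma$, we may replace $V$ by any smooth birational model. If $V$ has few tensors, take $F = V$. If $V$ is uniruled, take a rational curve through a point outside of $\Sigma$.

Otherwise, there are non-zero sections $t$ and $u \cdot t$ of some $(\Omega^1_V)^{\otimes m}$, where $u$ is not constant. Blowing up, assume that $u : V \to \bP^1$ is a morphism, and write $D := u^*(\infty)$. Let $L \subseteq (\Omega^1_V)^{\otimes m}$ be the saturated subsheaf of rank one that contains $t$. It is invertible. Since $t$ and $u \cdot t$ are both sections of $L$, the class $L - D$ is effective. By Fact~\ref{fact:cp}, the class $k K_V - L$ is pseudo-effective, where $k K_V = \det (\Omega^1_V)^{\otimes m}$. So is $k K_V - D$.

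Let $V \to S$ be the Stein factorisation of $u$. Suppose that $K_V$ is big on the generic fibre, which includes the case where that fibre is a point. Then $K_V + cD$ is big for $c \gg 0$, and so is
\[
  (1 + ck) K_V = (K_V + cD) + c (k K_V - D).
\]
This contradicts the assumption. The very general fibre of $V \to S$ is therefore positive-dimensional and not of general type. Choose such a fibre that is not contained in $\Sigma$, and apply the induction hypothesis to it.
\end{proof}

\section{Thick actions}

Let $H$ be a finite Abelian group. An \emph{$H$-Hodge structure} is a polarisable rational Hodge structure $M$ of type $\{(1,0), (0,1)\}$ with an action of $H$. These form a semisimple category. Given a character $\chi : H \to \bC^*$, a subscript $\chi$ denotes the $\chi$-eigenspace, and $[\chi]$ is the set of Galois conjugates of $\chi$. If $\chi$ occurs in $M_\bC$, then so does every member of $[\chi]$. In particular, $\chi^{-1}$ occurs.

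\begin{defn}[Thickness]\label{def:thick}
An $H$-Hodge structure $M$ is \emph{thick} if
\[
  \dim (M')^{1,0}_\chi \geq 3
\]
for every $H$-Hodge substructure $M' \subseteq M$ and every character $\chi \neq 1$ that occurs in $M'_\bC$. An action of a finite Abelian group $G$ on an Abelian variety $B$ by group automorphisms is \emph{thick} if $H^1(B,\bQ)$ is a thick $H$-Hodge structure for every subgroup $H \subseteq G$.
\end{defn}

By semisimplicity, substructures and quotients of thick structures are thick.

\begin{lem}[Thickness of permutation actions]\label{lem:thick}
If $A$ satisfies $(T_d)$ and if $G$ is a finite Abelian group whose exponent divides $d$, then the permutation action of $G$ on $A^G$ is thick.
\end{lem}
\begin{proof}
Let $H \subseteq G$ be a subgroup. The $H$-Hodge structure $H^1(A,\bQ) \otimes \bQ[G]$ is a sum of structures
\[
  H^1(A',\bQ) \otimes \bQ(\chi),
\]
where $A'$ is a simple factor of $A$, and where $H$ acts on the field $\bQ(\chi) \subseteq \bQ(\zeta_d)$ through $\chi$. The endomorphism algebra of such a summand is $\End(A')^{\mathrm{op}} \otimes \bQ(\chi)$. This is a division algebra, so the summand is simple. The characters that occur in it are those in $[\chi]$, and each has multiplicity $\dim A' \geq 3$ in the $(1,0)$-part. Every substructure is isomorphic to a sum of these summands.
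\end{proof}

\begin{notation}[Isotypic projections]\label{not:q}
Let $H$ act on an Abelian variety $B$ by group automorphisms. Given a character $\chi$, consider
\[
  q_\chi := \sum_{\psi \in [\chi]} \sum_{h \in H} \psi(h)^{-1} \cdot h \in \bZ[H]
\]
as an endomorphism of $B$, and write $B_\chi := q_\chi(B)$. Pull-back by $q_\chi$ is multiplication by $|H|$ on the eigenspaces of $H^1(B,\bC)$ for characters in $[\chi]$, and zero on all others. Only characters in $[\chi]$ occur in $H^1(B_\chi, \bC)$, and $H$ acts on $B_\chi$ through the cyclic group $\chi(H)$.
\end{notation}

\begin{setting}\label{set:main}
Let a finite Abelian group $H$ act thickly on an Abelian variety $B$. Let $W$ be a smooth variety with an $H$-action, and let $f : W \to B$ be an equivariant morphism. Write
\[
  M := f^* H^1(B,\bQ) \quad\text{and}\quad U := M^{1,0} = f^* H^0(B, \Omega^1_B).
\]
\end{setting}

\begin{lem}[Eigenspaces of rank one]\label{lem:rankone}
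In Setting~\ref{set:main}, if $\chi \neq 1$ and $\rank U_\chi = 1$, then $q_\chi(f(W))$ is a curve.
\end{lem}
\begin{proof}
Since $M$ is thick, there are forms $\alpha_0, \alpha_1 \in U_\chi$ that are linearly independent over $\bC$. Write $\alpha_0 = u \alpha_1$. The function $u$ is invariant and not constant. Lemma~\ref{lem:cdf} gives an $H$-stable field $E$ of transcendence degree one with $\alpha_1 \in N(E)^{1,0}$. Then $U_\chi \subset \bC(W) \cdot dE$, so that $U_\chi \subseteq N(E)^{1,0}$.

Set $M_1 := (q_\chi \circ f)^* H^1(B,\bQ)$, and choose a complement $M_2$ to the $H$-Hodge substructure $M_1 \cap N(E)$ of $M_1$. We have just seen that $(M_2)^{1,0}_\chi = 0$. If $M_2$ were non-zero, then $\chi$ would occur in $(M_2)_\bC$, contradicting thickness. It follows that $M_1 \subseteq N(E)$. Hence $M_1^{1,0}$ has rank one, which is the claim.
\end{proof}

\part*{Quotients of subvarieties}

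\section{Abelian covers of varieties with few tensors}

The following dichotomy is the core of the paper.

\begin{prop}[Covers of varieties with few tensors]\label{prop:key}
In Setting~\ref{set:main}, assume that $W/H$ has few tensors. Then, one of the following holds.
\begin{enumerate}
\item\label{il:key-1} The image $f(W)$ is a translate of an Abelian subvariety.
\item\label{il:key-2} There is a character $\chi \neq 1$ such that $q_\chi(f(W))$ is a curve.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:key}}

Assume that (\ref{il:key-2}) fails. If $\chi \neq 1$ and $U_\chi \neq 0$, then $U_{\chi^{-1}} \neq 0$ by thickness, and Lemma~\ref{lem:rankone} shows that both spaces have rank at least two.

Let $V$ be a resolution of $W/H$, with rational map $\pi : W \dashrightarrow V$. We say that a section of $\Omega^{p_1}_W \otimes \dots \otimes \Omega^{p_k}_W$ \emph{descends} if it is the pull-back of a holomorphic section of the corresponding bundle on $V$. This property is preserved by tensor products and by natural linear maps between such bundles. These bundles are direct summands of tensor powers of the cotangent bundle. By Lemma~\ref{lem:eval}, we can therefore choose a point $x \in W$, where $\pi$ is defined and \'etale, such that
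\begin{equation}\label{eq:star}
  \text{every descending tensor that vanishes at $x$ vanishes identically.}
\end{equation}
We will show that the evaluation map $U \to T^*_x W$ is injective.

\subsection*{Step 1: A single eigenspace}

Let $\alpha \in U_\chi$ be a form that vanishes at $x$. If $\chi = 1$, then $\alpha$ descends by Fact~\ref{fact:descent} and is zero by \eqref{eq:star}. If $\chi \neq 1$, the same reasoning shows that $\alpha \wedge \beta = 0$ for every $\beta \in U_{\chi^{-1}}$. If $\alpha$ were non-zero, this would contradict $\rank U_{\chi^{-1}} \geq 2$.

Evaluation at $x$ is thus injective on every eigenspace. By thickness, all non-zero spaces $U_\chi$ with $\chi \neq 1$ have rank at least three.

\subsection*{Step 2: A descending tensor for each eigenform}

We claim that for every non-zero eigenform $\alpha \in U_\chi$, there is a non-zero holomorphic form $\eta$ such that $\alpha \otimes \eta$ descends.

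If $\chi = 1$, take the constant function $\eta = 1$. Otherwise, $U_{\chi^{-1}}$ has rank at least three, so there are $\beta_1, \beta_2 \in U_{\chi^{-1}}$ with
\[
  \eta := \alpha \wedge \beta_1 \wedge \beta_2 \neq 0.
\]
The two-forms $\alpha \wedge \beta_1$ and $\alpha \wedge \beta_2$ are invariant, and descend by Fact~\ref{fact:descent}. The natural map
\[
  \Omega^2 \otimes \Omega^2 \to \Omega^1 \otimes \Omega^3, \qquad
  (a \wedge b) \otimes \xi \mapsto b \otimes (a \wedge \xi) - a \otimes (b \wedge \xi)
\]
sends $(\alpha \wedge \beta_1) \otimes (\alpha \wedge \beta_2)$ to $\alpha \otimes \eta$. The claim follows.

\subsection*{Step 3: A shortest relation}

Suppose that evaluation at $x$ is not injective on $U$. There is then a relation
\begin{equation}\label{eq:rel}
  \alpha_0(x) + \alpha_1(x) + \dots + \alpha_s(x) = 0
\end{equation}
between non-zero forms $\alpha_i \in U_{\chi_i}$, where the characters $\chi_i$ are pairwise distinct. Among all such relations, for all sets of characters, choose one where $s$ is minimal. Step~1 gives $s \geq 1$. Renumber so that $\chi_1, \dots, \chi_s$ are non-trivial.

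Choose forms $\eta_i$ for the $\alpha_i$ as in Step~2. The tensor
\[
  (\alpha_0 \wedge \dots \wedge \alpha_s) \otimes \eta_0 \otimes \dots \otimes \eta_s
\]
is the image of $\bigotimes_i (\alpha_i \otimes \eta_i)$ under a natural map, and hence descends. It vanishes at $x$ by \eqref{eq:rel}. Since the $\eta_i$ are non-zero, \eqref{eq:star} gives
\[
  \alpha_0 \wedge \dots \wedge \alpha_s = 0 \quad\text{on all of } W.
\]
By minimality, any $s$ of the forms $\alpha_i$ are linearly independent at $x$, and hence over $\bC(W)$. There is thus a unique expression
\[
  \alpha_0 = u_1 \alpha_1 + \dots + u_s \alpha_s,
\]
and all $u_i \in \bC(W)$ are non-zero. By uniqueness, $u_i$ is an eigenfunction with character $\chi_0 \chi_i^{-1}$. The functions $1, u_1, \dots, u_s$ have pairwise distinct characters, and are therefore linearly independent over $\bC$.

\subsection*{Step 4: A shorter relation}

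Lemma~\ref{lem:cdf} gives a field $E$ with $\trdeg_\bC E \leq s$ such that all $\alpha_i$ lie in $N(E)^{1,0}$. This field is $H$-stable because the $u_i$ are eigenfunctions. Consequently, $M' := M \cap N(E)$ is an $H$-Hodge substructure of $M$ in which $\chi_1, \dots, \chi_s$ occur. By thickness, the space
\[
  (M')^{1,0}_{\chi_1} \oplus \dots \oplus (M')^{1,0}_{\chi_s}
\]
has dimension at least $3s$. It lies in $\bC(W) \cdot dE$, so its rank is at most $s$. It must therefore contain a non-zero form that vanishes at $x$. This gives a relation of the form \eqref{eq:rel} with at most $s$ terms, contradicting minimality.

\subsection*{Step 5: Conclusion}

We have shown that evaluation at $x$ is injective, so
\[
  \dim U = \rank U = \dim f(W).
\]
On the other hand, $f(W)$ lies in a translate of the image of the Albanese variety of $W$ in $B$. That image is an Abelian subvariety of dimension $\dim U$. Hence $f(W)$ equals this translate. \qed

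\section{Rigidity of curves}\label{sec:rigid}

The curves that appear in Proposition~\ref{prop:key} cannot move.

\begin{prop}[Countability]\label{prop:rigid}
Let a finite Abelian group $H$ act thickly on an Abelian variety $B$, and let $\chi \neq 1$ be a character. Then, $B_\chi$ contains at most countably many $H$-stable curves $\Gamma$ where $\Gamma/H$ has genus at most one.
\end{prop}
\begin{proof}
Suppose there are uncountably many. The Hilbert scheme has countably many components, so these curves are dense in some positive-dimensional subvariety of it. Over a dense open subset of that subvariety, all members are integral and $H$-stable, and the genus of the quotient is constant. Restrict the family to a curve in this open set, compactify, and resolve equivariantly. We obtain a smooth surface $W$ with an $H$-action, together with
\begin{itemize}
\item an invariant morphism $W \to S$ onto a smooth curve, with connected fibres,
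\item an equivariant morphism $f : W \to B_\chi \subseteq B$ whose image is a surface, and
\item a resolution $V$ of $W/H$, where the general fibre of $V \to S$ has genus at most one.
\end{itemize}
We are in Setting~\ref{set:main}. The structure $M$ is non-zero and only characters in $[\chi]$ occur in it. So $U_\chi$ and $U_{\chi^{-1}}$ have dimension at least three. The endomorphism $q_{\chi^{-1}} = q_\chi$ restricts to an isogeny of $B_\chi$, so Lemma~\ref{lem:rankone} gives $\rank U_{\chi^{-1}} = 2$.

Choose a general point $x \in W$, with image $s \in S$. The fibres $W_s$ and $V_s$ are then smooth, the map $W \dashrightarrow V$ is defined and \'etale at $x$, and $U_{\chi^{-1}}$ generates $\Omega^1_W$ near $x$. Since $\dim U_\chi > 2$, some non-zero form $\alpha \in U_\chi$ vanishes at $x$.

Given $\beta \in U_{\chi^{-1}}$, the form $\alpha \wedge \beta$ comes from a section of $K_V$, by Fact~\ref{fact:descent}. That section has a zero on $V_s$. As $K_V \cdot V_s \leq 0$, it vanishes along $V_s$. This holds for all $\beta$, so $\alpha$ vanishes at all points of $W_s$ near $x$. Its restriction to $W_s$ is therefore zero. By Lemma~\ref{lem:subfield}, the form $\alpha$ is a pull-back from $S$. It is then $H$-invariant, which contradicts $\chi \neq 1$.
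\end{proof}

\section{The Kodaira dimension of a quotient}

\subsection{Arbitrary Abelian groups}

We can now state and prove the main theorem. Theorem~\ref{thm:intro-main} follows from it, using Lemma~\ref{lem:thick}.

\begin{thm}[Ueno's theorem for Abelian quotients]\label{thm:main}
Let a finite Abelian group $G$ act thickly on an Abelian variety $B$. Let $W \subset B$ be a positive-dimensional, $G$-stable subvariety of general type. If $W/G$ is not of general type, then there exist a subgroup $H \subseteq G$ and a character $\chi \neq 1$ of $H$ such that $\Gamma := q_\chi(W)$ is a curve and $\Gamma/H$ has genus at most one.
\end{thm}
\begin{proof}
Let $\Sigma \subset W$ be the union of the following closed subsets.
\begin{enumerate}
\item\label{il:sigma-1} The sets $\{w \in W : w + B' \subseteq W\}$, where $B' \subseteq B$ is a non-zero Abelian subvariety.
\item\label{il:sigma-2} The sets $W \cap q_\chi^{-1}(\Gamma)$, where $\chi \neq 1$ is a character of a subgroup $H \subseteq G$ with $\dim q_\chi(W) \geq 2$, and $\Gamma \subset B_\chi$ is one of the curves of Proposition~\ref{prop:rigid}.
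\end{enumerate}
There are countably many of these. The sets in (\ref{il:sigma-1}) are proper subsets by Fact~\ref{fact:ueno}, and those in (\ref{il:sigma-2}) for reasons of dimension. So $\Sigma$ is meagre, as is its image in $W/G$.

By Proposition~\ref{prop:cover}, there is a positive-dimensional subvariety $F \subseteq W/G$ with few tensors that is not contained in the image of $\Sigma$. Let $W_F \subseteq W$ be an irreducible component of its preimage, and let $H \subseteq G$ be the subgroup that maps $W_F$ to itself. Then $W_F/H$ is birational to $F$, and $W_F \not\subseteq \Sigma$.

Apply Proposition~\ref{prop:key} to an equivariant resolution of $W_F$. By (\ref{il:sigma-1}), the variety $W_F$ is not a translate of an Abelian subvariety. There is hence a character $\chi \neq 1$ of $H$ where $\Gamma := q_\chi(W_F)$ is a curve. This curve is $H$-stable, and $F$ dominates $\Gamma/H$. By Remark~\ref{rem:curves}, the genus of $\Gamma/H$ is at most one. Since $W_F \subseteq q_\chi^{-1}(\Gamma)$, Item~(\ref{il:sigma-2}) rules out $\dim q_\chi(W) \geq 2$. It follows that $q_\chi(W) = \Gamma$.
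\end{proof}

\begin{cor}[Subvarieties of Kummer varieties]\label{cor:kummer}
Let $A$ be a simple Abelian variety. Then, every subvariety $V \subsetneq A/{\pm 1}$ with $\dim V \geq 2$ is of general type.
\end{cor}
\begin{proof}
We may assume that $\dim A \geq 3$. The action of $\pm 1$ is then thick. Let $W \subsetneq A$ be a component of the preimage of $V$. It is of general type by Fact~\ref{fact:ueno}. If $-W \neq W$, then $V$ is birational to $W$. Otherwise, apply Theorem~\ref{thm:main}. For the only non-trivial character, $q_\chi$ is multiplication by two, and does not map $W$ to a curve.
\end{proof}

\begin{rem}[Very general Kummer varieties]
If $A$ is very general of dimension $g$, then $A/{\pm 1}$ contains no curve of genus less than $g-2$, by \cite{Pir89}. For $g \geq 4$, all of its proper, positive-dimensional subvarieties are therefore of general type.
\end{rem}

\subsection{Groups of prime order}

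For groups of prime order, the exceptions in Theorem~\ref{thm:main} are detected by the sum map $\tr : A^G/G \to A$.

\begin{prop}[Subvarieties of cyclic products]\label{prop:prime}
Let $G = \bZ/\ell$, where $\ell$ is prime. Let $A$ be a simple Abelian variety that satisfies $(T_\ell)$, and let $X \subsetneq A$ be a closed subset. If $V \subseteq X^G/G$ is a subvariety with $\dim V \geq 2$, then one of the following holds.
\begin{enumerate}
\item The variety $V$ is of general type.
\item The variety $\tr(V)$ is positive-dimensional and of general type.
\end{enumerate}
\end{prop}
\begin{proof}
Assume that $V$ is not of general type, and let $W \subseteq X^G$ be a component of its preimage. Since $X$ contains no translate of a non-zero Abelian subvariety, neither does $X^G$. By Fact~\ref{fact:ueno}, the variety $W$ is of general type. It is hence not birational to $V$, and must be $G$-stable. All non-trivial characters of $G$ are conjugate, and give the same endomorphism
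\[
  q : A^G \to A^G, \qquad q(x)_j = \ell \cdot x_j - \tr(x) = \sum_i (x_j - x_i).
\]
By Theorem~\ref{thm:main}, the image $\Gamma := q(W)$ is a curve. The homomorphism $(\tr, q)$ has finite kernel and $\dim W \geq 2$, so $\tr(V)$ is positive-dimensional. By Fact~\ref{fact:ueno}, it remains to show that $\tr(V) \neq A$.

Suppose that $\tr(V) = A$, so that $\dim W \geq \dim A$. Given $w \in W$, let $\Phi$ be an irreducible component through $w$ of a fibre of $W \to \Gamma$. Then $\dim \Phi \geq \dim A - 1$. The functions $\ell(x_j - x_0) = q(x)_j - q(x)_0$ are constant on $\Phi$, and then so are the $x_j - x_0$. The coordinate $x_0$ thus embeds $\Phi$ into $X$. Its image $X'$ is a divisor in $A$, and hence an irreducible component of $X$. The image of $\Phi$ under $x_j$ is $X' + (w_j - w_0)$, which is likewise a component of $X$.

The set $X$ has finitely many components, and each has finite stabiliser because $A$ is simple. The differences $w_j - w_0$ therefore take only finitely many values as $w$ runs through $W$. But then $q(W)$ is a point, a contradiction.
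\end{proof}

As a first consequence, we obtain a statement in the spirit of de~Franchis' theorem on double planes, valid in all dimensions.

\begin{cor}[Cyclic covers]
Let $\sigma$ be an automorphism of prime order $\ell$ of a smooth variety $Y$. Assume that $Y/\langle\sigma\rangle$ dominates no positive-dimensional variety of general type. If $A$ is simple and satisfies $(T_\ell)$, then every morphism $p : Y \to A$ is surjective or has an image of dimension at most one.
\end{cor}
\begin{proof}
If $X := p(Y)$ is a proper subset, apply Proposition~\ref{prop:prime} to the image of $Y/\langle\sigma\rangle$ in $X^G/G$ under the morphism induced by $(p \circ \sigma^j)_j$.
\end{proof}

\part*{Applications}

\section{Algebraic points}\label{sec:points}

In this section, $K \subset \overline K \subset \bC$ is a number field with its algebraic closure, and $A$ is an Abelian variety over $K$.

\begin{construction}[The varieties attached to Abelian points]\label{cons:points}
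Let $X \subset A$ be closed, and assume that $X_{\overline K}$ contains no translate of a non-zero Abelian subvariety. Let $G$ be a finite Abelian group. For every Abelian point $P$ of $X$ whose Galois group is isomorphic to $G$, choose an isomorphism and consider the tuple
\[
  (\sigma P)_{\sigma \in G} \in X^G(\overline K).
\]
Its Galois orbit equals its $G$-orbit, so it defines a $K$-rational point of $X^G/G$. The assignment is finite-to-one.

Let $V$ be a positive-dimensional irreducible component of the Zariski closure of these rational points. It has dense $K$-points, and is hence geometrically irreducible. Under Conjecture~\ref{conj:bl}, it is not of general type. Let $W \subseteq X^G_{\overline K}$ be a component of its preimage, and let $G_W \subseteq G$ be the subgroup that maps $W$ to itself. Then $W/G_W$ is birational to $V_{\overline K}$, and $W$ is of general type by Fact~\ref{fact:ueno}.
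\end{construction}

\subsection{Abelian points of any degree}

\begin{thm}[Finiteness of Abelian points]\label{thm:abelian}
Assume Conjecture~\ref{conj:bl}. If $A$ satisfies $(T_d)$, then the following statements are equivalent.
\begin{enumerate}
\item\label{il:ab-1} For every finite extension $K'/K$ and every closed $X \subset A_{K'}$ where $X_{\overline K}$ contains no translate of a non-zero Abelian subvariety, $X$ has only finitely many Abelian points over $K'$ of degree dividing $d$.
\item\label{il:ab-2} If a smooth projective curve $\Gamma$ over $\overline K$ is a cyclic cover of degree dividing $d$ of a curve of genus at most one, then every morphism $\Gamma \to A_{\overline K}$ is constant.
\end{enumerate}
\end{thm}
\begin{proof}
Assume that (\ref{il:ab-1}) fails. One group $G$ of order dividing $d$ then occurs for infinitely many points. Construction~\ref{cons:points}, applied over $K'$, gives a positive-dimensional variety $W \subset A^G_{\overline K}$ of general type where $W/G_W$ is not of general type. By Lemma~\ref{lem:thick} and Theorem~\ref{thm:main}, there are $H \subseteq G_W$ and $\chi$ such that $q_\chi(W)$ is a curve whose quotient by $H$ has genus at most one. This curve is defined over $\overline K$, and $H$ acts on it through the cyclic group $\chi(H)$. One of its projections to $A$ is not constant. So (\ref{il:ab-2}) fails for its normalisation.

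Conversely, assume that (\ref{il:ab-2}) fails for a cover $\Gamma \to R$ and a morphism $p : \Gamma \to A_{\overline K}$. Choose $K'$ so that these data and the covering group are defined over $K'$, and so that $R(K')$ is infinite. The points in unramified fibres over $R(K')$ are cyclic of degree dividing $d$, and so are their images on $X := p(\Gamma)$. Since $A_{\overline K}$ contains no elliptic curve, (\ref{il:ab-1}) fails for $X$.
\end{proof}

\subsection{Cyclic points of prime degree}

\begin{thm}[Cyclic points lie on finitely many curves]\label{thm:cyclic}
Assume Conjecture~\ref{conj:bl}. Let $\ell$ be a prime. Assume that $A$ is geometrically simple and satisfies $(T_\ell)$, and let $X \subsetneq A$ be closed. Then, there exist finitely many smooth, projective, geometrically connected curves $\Gamma_i$ and $K$-morphisms
\[
  R_i \xleftarrow{\ \pi_i\ } \Gamma_i \xrightarrow{\ p_i\ } X
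\]
with the following properties.
\begin{enumerate}
\item Each $R_i$ is either $\bP^1_K$ or an elliptic curve of positive rank.
\item Each $\pi_i$ is Galois with group $\bZ/\ell$, and each $p_i$ is non-constant.
\item All but finitely many cyclic points of degree $\ell$ on $X$ lie in $\bigcup_i p_i\bigl(\pi_i^{-1}(R_i(K))\bigr)$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Construction~\ref{cons:points} with $G = \bZ/\ell$, and let $V_1, \dots, V_r$ be the positive-dimensional components. Both $V_i$ and $\tr(V_i)$ have dense $K$-points. By Proposition~\ref{prop:prime} and Conjecture~\ref{conj:bl}, each $V_i$ is a curve. Its normalisation $R_i$ has genus at most one and infinitely many $K$-points.

The geometric components of the preimage $W_i \subseteq X^G$ of $V_i$ are of general type, and hence not birational to $V_i$. So $W_i$ is geometrically irreducible and $G$ acts faithfully on it. Let $\Gamma_i$ be its normalisation, let $\pi_i$ be the quotient by $G$, and let $p_i$ be the coordinate that belongs to $0 \in G$. The group permutes the coordinates transitively, so $p_i$ is not constant.

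For all but finitely many cyclic points $P$, the associated rational point lies in the smooth locus of some $V_i$, and thus lifts uniquely to $R_i(K)$. Any lift $w \in \Gamma_i(\overline K)$ of the tuple $(\sigma P)_\sigma$ lies over this rational point and satisfies $p_i(w) = P$.
\end{proof}

\subsection{Small points on quadratic twists}

Theorem~\ref{thm:cyclic} also says something about $A$ itself. We use absolute logarithmic heights and write
\[
  \delta(P) := \frac{\log |\operatorname{disc} K(P)|}{[K(P):\bQ]}.
\]
The following case of Vojta's conjecture implies Conjecture~\ref{conj:bl}.

\begin{conj}[Vojta, \cite{Voj98}]\label{conj:vojta}
Let $Y$ be a smooth projective variety over a number field, with a big divisor $L$. Given $r \geq 1$ and $\varepsilon > 0$, there is a closed subset $Z \subsetneq Y$ such that
\[
  h_{K_Y}(P) \leq \delta(P) + \varepsilon \cdot h_L(P) + O(1)
\]
for all points $P \notin Z$ of degree at most $r$.
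\end{conj}

\begin{cor}[Small points on quadratic twists]
Assume Conjecture~\ref{conj:vojta}. Let $A$ be geometrically simple of dimension $g \geq 3$, let $\hat h$ be the N\'eron--Tate height of a symmetric ample divisor, and let $c > 0$. Consider the quadratic points $P$ of $A$ that are conjugate to $-P$ and satisfy $\hat h(P) \leq c \cdot \delta(P)$. Then, all but finitely many of these lie on the images of finitely many hyperelliptic or bielliptic curves.
\end{cor}
\begin{proof}
Let $Y$ be the blow-up of $A$ along $A[2]$, with exceptional divisor $D$. Then $K_Y = (g-1) D$. Let $v$ be an odd place of good reduction that ramifies in $K(P)$. Inertia acts trivially on the residue field, so $P$ and $-P$ have the same reduction. Hence $P$ meets $A[2]$ over $v$, which contributes at least $\log N(v)/[K(P):\bQ]$ to $h_D(P)$. This number is exactly the contribution of the ramification over $v$ to $\delta(P)$. The remaining contributions to $\delta(P)$ are bounded, so $\delta(P) \leq h_D(P) + O(1)$.

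Conjecture~\ref{conj:vojta} with $\varepsilon = 1/(2c)$ now gives
\[
  (g-2) \cdot \delta(P) \leq \tfrac{1}{2} \cdot \delta(P) + O(1)
\]
for all our points outside of a closed subset $X \subsetneq A$. For those points, $\delta$ and $\hat h$ are bounded. By Northcott's theorem, they are finite in number. Apply Theorem~\ref{thm:cyclic} to $X$.
\end{proof}

\subsection{Examples}\label{sec:examples}

The first example shows that the bound on the dimension in Theorem~\ref{thm:cyclic} is sharp. The second explains why Theorem~\ref{thm:abelian} has a different form.

\begin{example}[Abelian surfaces]
Let $X$ be a curve of genus two with a $K$-point, embedded into its Jacobian $A$. Assume that $A$ is geometrically simple and of positive rank. The symmetric square of $X$ is birational to $A$ and has dense $K$-points. As $X(K)$ is finite, all but finitely many of them are quadratic points of $X$. Finitely many covers $\pi_i$ account only for finitely many curves in the symmetric square.
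\end{example}

\begin{example}[Degree four]\label{ex:four}
Let $C$ be a double cover of $\bP^1_K$ of genus at least three. Assume that $C$ has a $K$-point and that its Jacobian $A$ is geometrically simple. Sums of two points in fibres over $\bP^1(K)$ are Abelian of degree dividing four. They are Zariski dense in the surface $X = C + C \subsetneq A$.
\end{example}

\section{Problems and open questions}

\subsection{Actions that are not thick}

Our results leave out factors of dimension one and two, as well as endomorphism algebras that acquire zero divisors over $\bQ(\zeta_d)$. Proposition~\ref{prop:rigid} fails for Abelian surfaces, because Kummer surfaces are covered by elliptic curves. It would be interesting to know what additional exceptions a version of Theorem~\ref{thm:main} for arbitrary actions must allow.

\subsection{Composite degree}

Theorem~\ref{thm:abelian} decides finiteness, but does not describe the Zariski closure of the Abelian points on a given $X$. By Example~\ref{ex:four}, sums of curves must be allowed. We do not know whether the varieties $W$ of Construction~\ref{cons:points} always have all their isotypic projections of dimension at most one, when $\dim A \geq 3$ and $\End(A_\bC) = \bZ$.

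\subsection{Unbounded degree}

All our statements fix the degree. We do not know whether, for a given $A$ without extra endomorphisms, the curves $\Gamma_i$ of Theorem~\ref{thm:cyclic} can exist for infinitely many primes $\ell$.

\end{document}
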